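# Magnetic Berezin quantization under sharp hypotheses on the field and the window

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu, Purice and Richard proved that magnetic Berezin quantization is strict when the field is bounded with all its derivatives and the window and symbols are Schwartz functions. We extend this to continuous fields of arbitrary growth and determine how far the hypothesis on the window can be relaxed. A first-order product formula holds exactly for windows of finite energy. Dirac's axiom holds for many more windows, but not for all. We find its sharp decay threshold and its sharp regularity threshold.

## 1. Introduction

### Setting

Write $Z=(z,\zeta)\in\Xi=\mathbb R^{2N}$, $\hbar\in(0,1]$, $\varepsilon=\sqrt\hbar$, $D=-i\nabla$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. Scalar products are antilinear in the first argument. $BUC$ means bounded and uniformly continuous. $BC^\infty$ means smooth and bounded with all derivatives.

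A *field* is a continuous real 2-form $B$ on $\mathbb R^N$, closed as a distribution. We write $B(x)(a,b)=\sum B_{jk}(x)a_jb_k$. Choose a continuous potential $A$ with $dA=B$, and let $\Gamma[z,x]$ be its integral along the segment from $z$ to $x$. A *window* is a unit vector $v\in L^2(\mathbb R^N)$. Put
$$m_z(x)=e^{i\Gamma[z,x]/\hbar}\varepsilon^{-N/2}v\Big(\frac{x-z}{\varepsilon}\Big),\qquad v_Z(x)=e^{ix\cdot\zeta/\hbar}m_z(x).$$
The magnetic Berezin quantization of [1] is
$$T(f)=T_\hbar(f)=(2\pi\hbar)^{-N}\int f(Z)\,|v_Z\rangle\langle v_Z|\,dZ .$$
The Poisson bracket is
$$\{f,g\}=\nabla_zf\cdot\nabla_\zeta g-\nabla_\zeta f\cdot\nabla_zg+B(z)(\nabla_\zeta f,\nabla_\zeta g).$$
Its signs are forced by the commutation relations of $x$ and $\hbar D-A$. (In [1] the non-magnetic part is printed with the opposite sign.) The axioms of strict quantization are the following, with limits taken as $\hbar\to0$.

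- **(R)** $\hbar\mapsto\|T(f)\|$ is continuous on $(0,1]$ and tends to $\|f\|_\infty$.
- **(vN)** $\|T(f)T(g)-T(fg)\|\to0$.
- **(D)** $\|(i\hbar)^{-1}[T(f),T(g)]-T(\{f,g\})\|\to0$.

They make sense for non-smooth $B$ as long as $\{f,g\}$ is bounded.

### Previous results

Theorem 3.1 of [1] proves the three axioms for $B\in BC^\infty$, $v\in\mathcal S(\mathbb R^N)$ and $f,g\in\mathcal S(\Xi)$. To my knowledge it is still the best result for this quantization in a variable field. It rests on the corresponding theorem for magnetic Weyl quantization [3], extended in [4], where the field also has bounded derivatives. For continuous fields and general windows, [2] proves the resolution of the identity and the asymptotic orthogonality of the $v_Z$.

More is known when $B=0$; see [5, 6] for the classical limit and [7] for product formulas with non-Gaussian windows. For the Gaussian window, [8] proves (vN) for uniformly continuous and bounded VMO symbols, and [10] proves (D) with error $O(\hbar)$ for $C^3_b$ symbols. Symbols of finite smoothness on compact manifolds are treated in [9, 10]. These results do not cover the present operators in a variable field.

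### New results

Let $\Sigma^s=\{v\in H^s:\langle w\rangle^sv\in L^2\}$, and let
$$\tau(r)=\int_{|w|>r}|v(w)|^2dw .$$

Let $\mathcal B$ be the Besov space $B^1_{\infty,1}(\Xi)$. It consists of the sums $\sum_{j\ge0}g_j$, where $g_j$ has Fourier support in the ball of radius $2^j$ and $\sum2^j\|g_j\|_\infty<\infty$; the norm is the infimum of these sums. It contains $C^{1,\alpha}_b$ for every $\alpha>0$. The symbols $\mathcal B_c$ and $\mathcal S_c$ denote the elements of $\mathcal B$ and $\mathcal S(\Xi)$ with compact support in $z$.

**Theorem 1.** *For every field and every window, (R) and (vN) hold on $C_0(\Xi)$. If $B\in BUC$, they hold on $BUC(\Xi)$.*

For $1\le j\le N$ define operators in the variable $w$ by
$$L_j(x)=-w_j,\qquad L_{N+j}(x)=D_j+\tfrac12B(x)(w,e_j).$$
For $v\in\Sigma^1$, let $\eta_a(x)$ be the component of $L_a(x)\bar v$ orthogonal to $\bar v$. Set
$$M_{ab}(x)=\langle\eta_a(x),\eta_b(x)\rangle,\qquad M(f,g)=\sum_{a,b=1}^{2N}M_{ab}(z)\,\partial_af\,\partial_bg .$$

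**Theorem 2 (product formula).**

(a) *Let $v\in\Sigma^1$. Then, in operator norm,*
$$T(f)T(g)=T(fg)-\hbar\,T(M(f,g))+o(\hbar),\tag{1}$$
*and (D) holds, in each of these cases:*

- (i) *$B\in BUC$ and $f,g\in\mathcal B$;*
- (ii) *$B$ is any field and $f,g\in\mathcal B_c$;*
- (iii) *$B$ is polynomially bounded and $f,g\in\mathcal S(\Xi)$.*

(b) *Conversely, let $B$ be any field. If $\|T(f)^2-T(f^2)\|=O(\hbar)$ for every real $f\in C_c^\infty(\Xi)$, then $v\in\Sigma^1$.*

Say that $B$ has *order* $\kappa\ge0$ if it is locally Lipschitz and $|B|+\langle x\rangle|\nabla B|\le C\langle x\rangle^\kappa$. Put $p=\kappa/(\kappa+2)$.

**Theorem 3 (sharp decay threshold).**

(a) *If $B$ has order $\kappa$ and $\tau(r)=o(r^{-p})$, then (D) holds on $\mathcal S(\Xi)$.*

(b) *If $B$ is locally Lipschitz, of any growth, and $\tau(r)=O(1/r)$, then (D) holds on $\mathcal S_c$.*

(c) *Let $N\ge2$. There exist a smooth field and a window in $\bigcap_sH^s$ for which (D) fails on $\mathcal S_c$. One can arrange either of the following:*

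- *for a given $\kappa>0$, that $\partial^\alpha B=O(\langle x\rangle^{\kappa-1})$ for all $\alpha$ and $\tau(r)=O(r^{-p})$;*
- *for a given increasing function $\Lambda\to\infty$, that $\tau(r)=O(\Lambda(r)/r)$.*

**Theorem 4 (sharp regularity threshold).**

(a) *If $0\le\beta\le\frac12$, $B\in C^\beta_{\rm loc}$ and $\langle w\rangle^\beta v\in\Sigma^{1-2\beta}$, then (D) holds on $\mathcal S_c$.*

(b) *Let $N\ge2$, $\beta,\sigma\ge0$ and $\sigma+2\beta<1$. Then (D) fails on $\mathcal S_c$ for some compactly supported field $B\in C^\beta$ and some compactly supported window $v\in H^\sigma$.*

A $BC^\infty$ field has order 1. So the theorem of [1] remains true with $v\in\mathcal S$ replaced by
$$\int|w|^{1/3}|v(w)|^2dw<\infty,$$
and for $N\ge2$ it is false with any smaller exponent. For an arbitrary smooth field, a finite first moment gives a strict quantization of the Poisson algebra $\mathcal S_c$, and no smaller moment does. For fields of order 0, every window works.

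## 2. Basic formulas

Let $\triangle=\{s,t\ge0,\ s+t\le1\}$. By mollification, Stokes' formula holds:
$$\Phi(a,b,c):=\Gamma[a,b]+\Gamma[b,c]+\Gamma[c,a]=\int_\triangle B\big(a+s(b-a)+t(c-a)\big)(b-a,c-a)\,ds\,dt .$$
In particular,
$$y\cdot\nabla_x\Gamma[z,x]=A(x)\cdot y-\int_0^1u\,B(z+u(x-z))(x-z,y)\,du .\tag{2}$$
Two potentials differ by $d\rho$ with $\rho\in C^1$, and this change conjugates $T$ by $e^{i\rho/\hbar}$. We may therefore use any gauge, for instance the transversal gauge $A(x)\cdot y=\int_0^1tB(tx)(x,y)\,dt$.

Integration in $\zeta$ gives the weak integral
$$T(f)=\int m_z\,f(z,\hbar D)\,\overline{m_z}\,dz.\tag{3}$$
For functions $a_z,b_z$ and operators $X_z$, the Cauchy–Schwarz inequality gives
$$\Big\|\int a_zX_z\overline{b_z}\,dz\Big\|\le\sup_z\|X_z\|\;\Big\|\int|a_z|^2dz\Big\|_\infty^{1/2}\Big\|\int|b_z|^2dz\Big\|_\infty^{1/2}.\tag{4}$$
Hence $\|T(f)\|\le\|f\|_\infty$, and for two windows
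$$\|T^v(f)-T^{v'}(f)\|\le2\|v-v'\|\,\|f\|_\infty.\tag{5}$$

As in [2], Plancherel's theorem shows that
$$W\Psi(z,\zeta)=(2\pi\hbar\varepsilon)^{-N/2}\int e^{-i(x\cdot\zeta+\Gamma[z,x])/\hbar}\,\Psi\Big(x,\frac{x-z}\varepsilon\Big)dx$$
is unitary from $L^2(\mathbb R^N_x\times\mathbb R^N_w)$ onto $L^2(\Xi)$. Put $\pi(f)=W^*fW$, $Ju=u\otimes\bar v$ and $P=JJ^*$. Then $T(f)=J^*\pi(f)J$. Stokes' formula gives
$$\pi\big(\phi(z)e^{iy\cdot\zeta}\big)\Psi(x,w)=\phi(x-\varepsilon w)\,e^{i\theta_y(x,w)}e^{-i\Gamma[x,x+\hbar y]/\hbar}\,\Psi(x+\hbar y,w+\varepsilon y),\tag{6}$$
where
$$\theta_y(x,w)=\varepsilon\int_\triangle B(x-s\varepsilon w+t\hbar y)(w,y)\,ds\,dt.\tag{7}$$

**Rescaling.** Use the transversal gauge. For $\varepsilon\ge0$, let $W_\varepsilon$ be the operator $W$ for Planck constant 1 and the transversal potential of $B(\varepsilon\,\cdot)$. The unitary dilation $x=\varepsilon x'$ leaves $J$ unchanged and transforms
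$$\pi(f)\quad\text{into}\quad W_\varepsilon^*f(\varepsilon\,\cdot)W_\varepsilon.\tag{8}$$
As $\varepsilon\to0$, the circulations defining $W_\varepsilon$ converge locally uniformly. By (2), so do their $x$-gradients. Thus $W_\varepsilon\to W_0$ and $W^*_\varepsilon\to W^*_0$ strongly, and Plancherel's theorem gives
$$\langle Z\rangle W_\varepsilon\Psi\to\langle Z\rangle W_0\Psi\ \text{ in }L^2\qquad(\Psi\in C_c^\infty).\tag{9}$$

## 3. A commutator lemma

On $L^2(\mathbb R^d)$, $d=2N$, identify functions with multiplication operators. Put $e_K(Z)=e^{iK\cdot Z}$ and $\alpha_KX=e_KXe_{-K}$. Call a bounded family $X=X^\hbar$ *slow* if $\|\alpha_KX-X\|\to0$ for each $K$ as $\hbar\to0$.

**Lemma 5.**

(a) *If $X$ is slow and $g\in BUC$, then $\|[g,X]\|\to0$.*

(b) *Suppose bounded operators $Y,X_1,\dots,X_d$ satisfy*
$$\alpha_KY-Y=i\sum_aK_a\int_0^1\alpha_{tK}X_a\,dt\qquad(K\in\mathbb R^d).\tag{10}$$
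*Then $\|[g,Y]\|\le C\|g\|_{\mathcal B}\max_a\|X_a\|$. If the operators depend on $\hbar$ and the $X_a$ are slow, then for every $g\in\mathcal B$,*
$$\mathcal E(g):=[g,Y]-\sum_a(\partial_ag)X_a\to0\quad\text{in norm}.$$

The norm bound is an operator Lipschitz estimate of the type proved by Nazarov and Peller [11]. We give a direct proof, which also yields the limit.

*Proof.* Fix a real $\chi\in C_c^\infty$ with $\int\chi^2=1$, and put $\chi_u=\chi(\cdot-u)$. By Plancherel's theorem,
$$\mathcal AX:=\int\chi_uX\chi_u\,du=\int\nu(K)\,\alpha_KX\,dK,$$
where $\nu=(2\pi)^{-d}|\hat\chi|^2$ is an even Schwartz probability density. The map $\mathcal A$ commutes with left and right multiplication by functions.

First let $g\in BC^\infty$. Put $g_u=\tilde\chi(\cdot-u)g$, where $\tilde\chi\in C_c^\infty$ equals 1 near $\operatorname{supp}\chi$. Uniformly in $u$,
$$|\hat g_u(K)|\le C\|g\|_{C^{d+2}}\langle K\rangle^{-d-2}.$$

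(a) We have
$$[g,X]=[g,X-\mathcal AX]+\int\chi_u[g_u,X]\chi_u\,du .$$
By (4) and Fourier inversion, its norm is at most $C_g\int\langle K\rangle^{-d-2}\|\alpha_KX-X\|\,dK$, which tends to 0. The space $BC^\infty$ is dense in $BUC$, so (a) follows.

(b) Put
$$\Omega(K)=\sum_a\Big(\|\alpha_KX_a-X_a\|+\int_0^1\|\alpha_{tK}X_a-X_a\|\,dt\Big).$$
By (10),
$$\mathcal E(e_K)=ie_K\sum_aK_a\int_0^1(\alpha_{-tK}X_a-X_a)\,dt,$$
so $\|\mathcal E(e_K)\|\le|K|\Omega(K)$. Since $\int K\nu\,dK=0$, (10) also gives $\|Y-\mathcal AY\|\le\int|K|\,\nu\,\Omega\,dK$. Now
$$\mathcal E(g)=\int\chi_u\mathcal E(g_u)\chi_u\,du+[g,Y-\mathcal AY]-\sum_a(\partial_ag)(X_a-\mathcal AX_a).$$
Therefore
$$\|\mathcal E(g)\|\le C\|g\|_{C^{d+2}}\int\langle K\rangle^{-d-1}\Omega(K)\,dK.$$
This proves the limit for $g\in BC^\infty$. It also gives $\|[g,Y]\|\le C\|g\|_{C^{d+2}}\max_a\|X_a\|$.

Suppose $g$ has Fourier support in $|K|\le\lambda$. Apply the last bound in the variable $\lambda Z$, which replaces $X_a$ by $\lambda X_a$. Bernstein's inequality gives
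$$\|[g,Y]\|\le C\lambda\|g\|_\infty\max_a\|X_a\|.$$
Summation proves the bound on $\mathcal B$. The limit extends to $\mathcal B$ because $BC^\infty$ is dense there. ∎

## 4. Proof of Theorem 2

We have $[L_j,L_k]=0$, $[L_j,L_{N+k}]=-i\delta_{jk}$ and $[L_{N+j},L_{N+k}]=-iB_{jk}$. Hence
$$M(f,g)-M(g,f)=-i\{f,g\},$$
first for $v\in\mathcal S$ and then by density for $v\in\Sigma^1$. So (1) implies (D). It remains to show that
$$\mathcal R(f,g)=\hbar^{-1}\big(T(f)T(g)-T(fg)\big)+T(M(f,g))$$
tends to zero.

**Case (i).** Transport Lemma 5 by $W$. Suppose $X$ acts fibrewise, by operators $X(x)$ on $L^2(\mathbb R^N_w)$. For $K=(k,y)$, formula (6) gives
$$(\alpha_KX)(x)=S_K(x)X(x+\hbar y)S_K(x)^*,\qquad S_K(x)h=e^{-i\varepsilon k\cdot w+i\theta_y(x,w)}h(w+\varepsilon y).\tag{11}$$
Define $L_a^\varepsilon(x)$ by replacing $\frac12B(x)$ in $L_a(x)$ with $\int_0^1(1-s)B(x-s\varepsilon w)\,ds$. Since $v\in\Sigma^1$ and $B\in BUC$, dominated convergence gives, for fixed $\hbar$,
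$$\frac d{dt}\Big|_{t=0}S_{tK}(x)\bar v=i\varepsilon\sum_aK_aL^\varepsilon_a(x)\bar v$$
in $L^2$, uniformly in $x$. Thus $t\mapsto\alpha_{tK}P$ is norm differentiable at 0, and therefore everywhere by the group law. So (10) holds with
$$Y=P/\varepsilon,\qquad X_a(x)=|L_a^\varepsilon(x)\bar v\rangle\langle\bar v|-|\bar v\rangle\langle L_a^\varepsilon(x)\bar v| .$$

We have $\|X_a\|\le C_v(1+\|B\|_\infty)$. As $\hbar\to0$, $X_a$ converges in norm to the operator $X_a^0$ with fibres
$$X_a^0(x)=|\eta_a(x)\rangle\langle\bar v|-|\bar v\rangle\langle\eta_a(x)|.$$
Here we used that $\langle\bar v,L_a\bar v\rangle$ is real. The vectors $\eta_a(x)$ are bounded, uniformly continuous in $x$, and lie in a fixed finite-dimensional space. Also $S_K(x)\to1$ strongly, uniformly in $x$, because $|\theta_y|\le C\varepsilon|w|$. By (11), the $X_a$ are slow.

Use the usual Hankel factorization of a semi-commutator, followed by both parts of Lemma 5:
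$$\begin{aligned}\hbar^{-1}\big(T(f)T(g)-T(fg)\big)&=J^*[\pi(f),Y]\,[\pi(g),Y]J\\&=\sum_{a,b}J^*\pi(\partial_af\,\partial_bg)X^0_aX^0_bJ+o(1).\end{aligned}$$
Now $X_a^0X_b^0J=-M_{ab}(x)J$, while $\pi(M_{ab})$ is multiplication by $M_{ab}(x-\varepsilon w)$. Since $M_{ab}\in BUC$, we get $X_a^0X_b^0J=-\pi(M_{ab})J+o(1)$. This proves (1). The first line and Lemma 5 also give, for all $\hbar$,
$$\|\mathcal R(f,g)\|\le C_v(1+\|B\|_\infty)^2\|f\|_{\mathcal B}\|g\|_{\mathcal B}.\tag{12}$$

**Case (ii).** Let the symbols be supported in $|z|\le R$, with $R\ge1$, and put $b_R=1+\sup_{|x|\le4R}|B|$. In the transversal gauge set $A'=\chi(x/R)A$, where $\chi$ is smooth, equals 1 on $|x|\le3$, and is supported in $|x|\le4$. Then $dA'$ is continuous, compactly supported and bounded by $Cb_R$. Case (i) applies to the corresponding quantization $T'$.

For $|z|\le R$, the function $d_z=m_z-m'_z$ vanishes where $|x-z|\le2$. For a bounded symbol $h$ supported in $|z|\le R$,
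$$T(h)-T'(h)=\int\big(d_z\,h(z,\hbar D)\overline{m_z}+m'_z\,h(z,\hbar D)\overline{d_z}\big)dz.\tag{13}$$
Put $\tau_\hbar=\tau(1/\varepsilon)$, which is $o(\hbar)$. By (4), the norm of (13) is at most $4\tau_\hbar^{1/2}\|h\|_\infty$.

For $h\in C^1_b$ this can be improved. Let $h_1$ be the convolution of $h$ in $\zeta$ with $\hbar^{-N}k(\zeta/\hbar)$, where $k\in\mathcal S$ has integral 1 and Fourier support in the unit ball. Then $\|h-h_1\|_\infty\le C\hbar\|h\|_{C^1}$, and $h_1(z,\hbar D)$ moves supports by at most 1. In (13) for $h_1$ we may therefore restrict $m_z$ and $m'_z$ to $|x-z|\ge1$. Thus
$$\|T(h)-T'(h)\|\le C(\tau_\hbar+\hbar\tau_\hbar^{1/2})\|h\|_{C^1}=o(\hbar)\|h\|_{C^1},$$
uniformly in $R$. Apply this bound to $f$, $g$ and $fg$, and the previous bound to $M(f,g)$. We obtain $\mathcal R(f,g)\to0$, and also (12) with $b_R$ in place of $1+\|B\|_\infty$.

**Case (iii).** A dyadic partition of unity in $z$ gives $f=\sum f_n$ and $g=\sum g_n$. The terms are supported in $|z|\le2^n$, and their $\mathcal B$-norms decrease faster than any power of $2^{-n}$. By case (ii), each term of $\sum_{n,l}\mathcal R(f_n,g_l)$ tends to zero, and the terms have a summable bound independent of $\hbar$.

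**Proof of (b).** Fix $a$, and take a real $f\in C_c^\infty$ equal to $Z_a$ near 0. The functions $f_\varepsilon=\varepsilon^{-1}f(\varepsilon\,\cdot)$ satisfy $|f_\varepsilon|\le C|Z|$ and tend to $Z_a$ pointwise. Since
$$T(f^2)-T(f)^2=J^*\pi(f)(1-P)\pi(f)J,$$
the hypothesis and (8) give $\|(1-P)W_\varepsilon^*f_\varepsilon W_\varepsilon J\|\le C$.

Take $u,h\in C_c^\infty$ with $\|u\|=1$ and $h\perp\bar v$. By (9) and (2),
$$W_\varepsilon^*f_\varepsilon W_\varepsilon(u\otimes h)\to W_0^*Z_aW_0(u\otimes h)=O_au\otimes h+u\otimes L_a(0)h,$$
where $O_a$ is a position or magnetic momentum operator. Pairing with $Ju$ gives
$$|\langle L_a(0)h,\bar v\rangle|\le C\|h\|.$$
Fix $h_0\in C_c^\infty$ with $\langle\bar v,h_0\rangle=1$. Applying the inequality to $h-\langle\bar v,h\rangle h_0$ extends it, with another constant, to all $h\in C_c^\infty$. Hence $L_a(0)\bar v\in L^2$ for every $a$. The first $N$ indices give $wv\in L^2$, and the others then give $\nabla v\in L^2$. ∎

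## 5. Proof of Theorem 1

Axiom (vN) follows from Theorem 2 by uniform approximation of the symbols and, using (5), approximation of the window.

For bounded continuous $f$, we have $J^*W_\varepsilon^*f(\varepsilon\,\cdot)W_\varepsilon J\to f(0)$ strongly. By (8), $\liminf\|T(f)\|\ge|f(0)|$. A translation in $x$ and a conjugation by $e^{i\xi\cdot x/\hbar}$ move any point of $\Xi$ to the origin, at the cost of translating $B$. Hence $\|T(f)\|\to\|f\|_\infty$.

It remains to prove continuity on each interval $[\hbar_0,1]$. The map $(\hbar,Z)\mapsto v_Z\in L^2$ is continuous. So $T(f)$ is norm continuous in $\hbar$ for $f\in C_c$, and then for $f\in C_0$.

Now let $B,f\in BUC$. By (5) we may assume $v\in C_c$. Then $T(f)$ moves supports by at most $\hbar\rho$, for a constant $\rho$ depending on $v$ and $\hbar_0$. Put
$$Q_L(x_0)=x_0+\hbar[-L,L]^N,\qquad n_L(\hbar)=\sup_{x_0}\|T(f)1_{Q_L(x_0)}\|.$$
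For $L>\rho$ we have $\|1_{Q_{L-\rho}(x_0)}T(f)u\|\le n_L\|1_{Q_L(x_0)}u\|$. Squaring and integrating over $x_0$ gives
$$n_L\le\|T(f)\|\le(1-\rho/L)^{-N/2}n_L.$$
So it suffices to show that each $n_L$ is continuous.

In (3), remove the gauge factor $e^{i\Gamma[x_0,x]/\hbar}$ and substitute $x=x_0+\hbar s$, $z=x_0+\hbar q$. The operator becomes
$$\int k_q\,f(x_0+\hbar q,D)\,\overline{k_q}\,dq,\qquad k_q(s)=e^{i\Phi(x_0,x_0+\hbar q,x_0+\hbar s)/\hbar}\,\varepsilon^{N/2}v(\varepsilon(s-q)).$$
After multiplication by $1_{[-L,L]^N}$, only bounded $q$ and $s$ occur. Since $B,f\in BUC$, every factor is then norm continuous in $\hbar$, uniformly in $x_0$ and $q$. Hence $n_L$ is continuous. ∎

## 6. Proof of Theorems 3(a), 3(b) and 4(a)

### 6.1 Reduction to scalar estimates

As in [1, 3], take the Fourier transform in $\zeta$. A Schwartz symbol has the form $\int\phi_y(z)e^{iy\cdot\zeta}dy$, where all Schwartz norms of $\phi_y$ decrease rapidly in $y$. For a symbol in $\mathcal S_c$, the $\phi_y$ are supported in a fixed ball.

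By dominated convergence it suffices to treat
$$f=\phi(z)e^{iy\cdot\zeta},\qquad g=\psi(z)e^{iy'\cdot\zeta},$$
with a sufficiently high Schwartz norm of $\phi$ and $\psi$ at most 1. We must prove (D) and the bound $\|[T(f),T(g)]\|\lesssim\hbar$. In this section $\lesssim$ allows constants that are polynomial in $|y|,|y'|$, and limits are taken for fixed $y,y'$. The bound is trivial unless $\varepsilon|y|,\varepsilon|y'|\le1$, so we assume this.

Put
$$U_yu(x)=e^{-i\Gamma[x,x+\hbar y]/\hbar}u(x+\hbar y),\qquad\rho_y(w)=v(w)\overline{v(w+\varepsilon y)}.$$
By (6), $T(f)=cU_y$, where
$$c(x)=\int\rho_y(w)\,\phi(x-\varepsilon w)\,e^{i\theta_y(x,w)}dw.\tag{14}$$
Likewise $T(g)=c'U_{y'}$ and $T(\{f,g\})=c''U_{y+y'}$. Here $\{f,g\}=b(z)e^{i(y+y')\cdot\zeta}$, with
$$b=i\psi\,y'\cdot\nabla\phi-i\phi\,y\cdot\nabla\psi-\phi\psi B(y,y')\in C_0 .$$
Since $\rho_y\to|v|^2$ in $L^1$, we have $c\to\phi$, $c'\to\psi$ and $c''\to b$ locally uniformly.

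Let $\Delta_aF=F(\cdot+a)-F$. Let $\omega(x)=e^{-i\Phi(x,x+\hbar y,x+\hbar y+\hbar y')/\hbar}$, and define $\omega'$ by exchanging $y$ and $y'$. Then $U_yU_{y'}=\omega U_{y+y'}$. Hence $[T(f),T(g)]=HU_{y+y'}$, where
$$H=c\,(\Delta_{\hbar y}c')\,\omega-c'\,(\Delta_{\hbar y'}c)\,\omega'+cc'(\omega-\omega').\tag{15}$$
Locally uniformly, $|\omega-\omega'|\lesssim\hbar$ and $(\omega-\omega')/\hbar\to-iB(y,y')$.

Write $\Delta_{\hbar y'}c=I_1+I_2$, with
$$I_1=\int\rho_y\,(\Delta_{\hbar y'}\phi)(x-\varepsilon w)\,e^{i\theta_y(x+\hbar y',w)}dw,$$
$$I_2=\int\rho_y\,\phi(x-\varepsilon w)\,e^{i\theta_y(x,w)}(e^{i\delta}-1)\,dw,\qquad\delta=\theta_y(x+\hbar y',w)-\theta_y(x,w).$$
We have $|I_1|\lesssim\hbar$, and $I_1/\hbar\to y'\cdot\nabla\phi$ locally uniformly. We shall prove two claims.

- **Near estimate.** On every ball, $|I_2|\lesssim\hbar$ and $I_2=o(\hbar)$ uniformly.
- **Far estimate.** For large $|x|$, $|H(x)|\lesssim\hbar\,e(|x|)$, where $e$ is independent of $\hbar$ and vanishes at infinity.

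These claims suffice. The near estimate, its analogue for $c'$, and (15) give $|H|\lesssim\hbar$ and $H/(i\hbar)-c''\to0$ uniformly on every ball. For $|x|\ge4$, Cauchy–Schwarz gives
$$\int_{|x-\varepsilon w|\le|x|/2}|\rho_y|\,dw\le\tau(|x|/4\varepsilon).\tag{16}$$
Applied to $y+y'$, this shows that $c''$ vanishes at infinity uniformly for small $\hbar$. Together with the far estimate, we obtain (D) and the global bound.

If $\phi,\psi$ are compactly supported and $\tau(r)=O(1/r)$, the far estimate is immediate. For large $|x|$, (14) and (16) show that $c$, $c'$ and their differences in (15) are $\lesssim\varepsilon/|x|$. Hence $|H|\lesssim\hbar|x|^{-2}$. This covers Theorem 3(b). It also covers Theorem 4(a), where $\langle w\rangle^{1-\beta}v\in L^2$ and $1-\beta\ge\frac12$.

### 6.2 Lipschitz fields

Put $z=x-\varepsilon w$ and $\ell=\varepsilon|w|$. In Theorem 3(b), formula (7) gives $|\delta|\lesssim\hbar\min(1,\ell)$ for $x$ in a ball and $z\in\operatorname{supp}\phi$. Since $\int|\rho_y|\min(1,\ell)\,dw\to0$, the near estimate follows.

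Now let $B$ have order $\kappa$. Put $u=1-s$ in (7). The variable $t$ ranges over an interval of length $u$, and the points involved in $\delta$ lie within distance 2 of $z+u(x-z)$. Peetre's inequality gives
$$|\delta|\lesssim\hbar\langle z\rangle^{|\kappa-1|}\int_0^1u\ell\,\langle u\ell\rangle^{\kappa-1}du\lesssim\hbar\langle z\rangle^{2\kappa+1}\langle x\rangle^\kappa\min(1,\ell).$$
The power of $\langle z\rangle$ is absorbed by $\phi$, so the near estimate follows as before.

For $|x|\ge4$ put
$$\mu(x)=\int(|\rho_y|+|\rho_{y'}|)\langle z\rangle^{-\kappa-1}dw\le C|x|^{-\kappa-1}+2\tau(|x|/4\varepsilon),$$
where the inequality uses (16). We have
$$|c|,|c'|\lesssim\mu,\qquad|\Delta_{\hbar y'}c|,|\Delta_{\hbar y}c'|\lesssim\mu\min(1,\hbar|x|^\kappa),\qquad|\omega-\omega'|\lesssim\min(1,\hbar|x|^\kappa).$$
Since $\kappa(1-p)=2p$, we have $\min(\varepsilon^{-2},|x|^\kappa)\le(|x|/\varepsilon)^{2p}$. Therefore
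$$\frac{|H(x)|}{\hbar}\lesssim\mu^2\min(\varepsilon^{-2},|x|^\kappa)\lesssim|x|^{-2}+\sup_{r\ge|x|/4}\big(r^p\tau(r)\big)^2 .$$
This is the far estimate. Theorems 3(a) and 3(b) are proved. ∎

### 6.3 Hölder fields

The case $\beta=0$ of Theorem 4(a) is contained in Theorem 2. Let $\beta>0$, and put $\sigma=1-2\beta\in[0,1)$. Only the near estimate remains.

For $x$ in a ball, $I_2$ involves $B$ only on a fixed compact set. So in (7) we may replace $B$ by a compactly supported $C^\beta$ form; closedness is not used below. Then, for all $w$,
$$|\theta_y|\lesssim\varepsilon|w|,\qquad|\delta|\lesssim\varepsilon^{1+2\beta}|w| .$$
Using $e^{i\delta}-1=i\delta\int_0^1e^{it\delta}dt$, we obtain
$$\Big|I_2-i\phi(x)\int\rho_y\delta\,dw\Big|\lesssim\hbar\int|\rho_y|\,|w|^{1+\sigma}\,\frac{\min(1,\varepsilon|w|)}{(\varepsilon|w|)^\sigma}\,dw .$$
The fraction is at most 1 and tends to 0 pointwise. Because $\langle w\rangle^{1-\beta}v\in L^2$, the functions $\langle w\rangle^{1+\sigma}\rho_y$ are bounded and convergent in $L^1$. So the right side is $\lesssim\hbar$ and is $o(\hbar)$.

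To treat the linear term, put $F(w)=w\rho_y(w)$ and
$$G_s(x)=\int B(x-s\varepsilon w)(F(w),y)\,dw .$$
Then
$$\int\rho_y\delta\,dw=\varepsilon\int_\triangle(\Delta_{\hbar y'}G_s)(x+t\hbar y)\,ds\,dt.\tag{17}$$
With $\tilde v=\langle w\rangle^\beta v\in\Sigma^\sigma$, we can write
$$F=q\,\tilde v\,\overline{\tilde v(\cdot+\varepsilon y)},\qquad|q|\le C\langle w\rangle^\sigma,\quad|\nabla q|\le C.$$
Hence $\|F\|_1\le C$, and $\|\Delta_aF\|_1\le C(|a|+\|\Delta_a\tilde v\|_2)$ for $|a|\le1$. Since $\sigma<1$, Plancherel's theorem gives $\|\Delta_a\tilde v\|_2=o(|a|^\sigma)$. Thus, for all $a$,
$$\|\Delta_aF\|_1\le|a|^\sigma\eta(|a|),$$
where $\eta$ is bounded, independent of $\varepsilon$ and $y$, and tends to 0 at 0.

In a second difference of $G_s$, place one difference on $B$ and the other on $F$. This gives
$$\|\Delta_a^2G_s\|_\infty\lesssim|a|^{1-\beta}(s\varepsilon)^{-\sigma}\eta\big(|a|/s\varepsilon\big).$$
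Since $G_s$ is bounded, iterating the identity $\Delta_a=\frac12\Delta_{2a}-\frac12\Delta_a^2$ gives Marchaud's inequality
$$\|\Delta_aG_s\|_\infty\le\sum_{j\ge0}2^{-j-1}\|\Delta^2_{2^ja}G_s\|_\infty .$$
Take $a=\hbar y'$ and note that $\hbar^{1-\beta}\varepsilon^{-\sigma}=\varepsilon$. Then (17) yields
$$\Big|\int\rho_y\delta\,dw\Big|\lesssim\hbar\int_0^1s^{-\sigma}\sum_{j\ge0}2^{-j\beta}\,\eta\big(2^j\varepsilon|y'|/s\big)\,ds .$$
This is $\lesssim\hbar$, and it is $o(\hbar)$ by dominated convergence. Theorem 4(a) is proved. ∎

## 7. The counterexamples

### 7.1 A criterion

For $\phi,\psi,a,a'\in C_c^\infty(\mathbb R^N)$, consider the following symbols in $\mathcal S_c$:
$$f=\phi(z)\int a(y)e^{iy\cdot\zeta}dy,\qquad g=\psi(z)\int a'(y)e^{iy\cdot\zeta}dy .$$
Given $\hbar_n\to0$ and points $x_n$, use the variable $s$ defined by $x=x_n+\hbar_ns$. Put
$$G_\phi(s,s')=\int\phi(z)\,m_z(x_n+\hbar_ns)\,\overline{m_z(x_n+\hbar_ns')}\,dz .$$
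By (3), $T(f)u(s)=\int a(y)G_\phi(s,s+y)u(s+y)\,dy$. Hence
$$[T(f),T(g)]u(s)=\iint a(y)a'(y')H_n(s,y,y')\,u(s+y+y')\,dy\,dy',$$
where
$$H_n=G_\phi(s,s+y)G_\psi(s+y,s+y+y')-G_\psi(s,s+y')G_\phi(s+y',s+y+y').$$

Suppose that, for some $\lambda_n>0$, the functions $H_n/\lambda_n$ converge locally uniformly to a continuous function that is nonzero at some point $(s_0,y_0,y_0')$. Choose nonzero $a,a'\ge0$ concentrated near $y_0,y_0'$, and let $u$ be the indicator of a large ball. Evaluating near $s_0$ gives
$$\liminf_n\lambda_n^{-1}\|[T_{\hbar_n}(f),T_{\hbar_n}(g)]\|>0.\tag{18}$$
We do not normalize the windows below, since normalization only multiplies $T$ by a constant.

### 7.2 Proof of Theorem 3(c)

The idea is to place two small bumps of the window far away. The segment associated with one bump passes through a long magnetic lens, and the other segment misses it.

Write $x=(x_1,x_\perp)$, and choose real functions as follows:

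- $\gamma\in C_c^\infty((\frac13,\frac23))$, with $\int\gamma(t)\,t(1-t)\,dt=0$ and $\int\gamma(t)\,t^2dt=1$;
- $q\in C_c^\infty(\mathbb R^{N-1})$, supported in the unit ball and equal to $x_2^2$ near 0;
- $h\in C_c^\infty(\mathbb R^N)$, supported in the unit ball, with $\|h\|_2=1$.

With $z_*=6e_2$ and $\hbar_n=\varepsilon_n^2$, define
$$A=\sum_nA_n,\qquad A_n=\frac{\gamma(x_1/R_n)\,q(x_\perp)}{\hbar_nR_n}\,dx_1,$$
$$v(w)=\sum_n\varepsilon_n^{1/2}\Big[h\Big(w-\frac{R_ne_1}{\varepsilon_n}\Big)+h\Big(w-\frac{R_ne_1-z_*}{\varepsilon_n}\Big)\Big].$$
Choose the parameters inductively, with $R_1\ge100$, $\varepsilon_1\le\frac1{10}$, $R_n\ge4R_{n-1}$, $\varepsilon_n\le\varepsilon_{n-1}/2$ and
$$R_n\ge nR_{n-1}^2\Big\|\sum_{j<n}dA_j\Big\|_\infty.\tag{19}$$
For the first alternative take $\hbar_n=R_n^{-\kappa}$, with $R_n$ large enough. For the second, choose $\varepsilon_n$ after $R_n$, so small that $\Lambda(1/\varepsilon_n)\ge R_n$.

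**The hypotheses hold.** The $A_n$ have disjoint supports, on which $|x|\asymp R_n$. So $B=dA$ is smooth. In the first alternative, $B$ and all its derivatives are $O(\langle x\rangle^{\kappa-1})$.

The bumps of $v$ are disjoint, so $v\in\bigcap_sH^s$. Put $r_n=R_n/\varepsilon_n$. For $2r_{n-1}\le r<2r_n$ we have $\tau(r)\le4\varepsilon_n$. In the first alternative, $\varepsilon_n=r_n^{-p}\le(r/2)^{-p}$. In the second, $r\varepsilon_n\le\max(1,2\Lambda(r))$. These are the required tail bounds.

**Axiom (D) fails.** Take $\phi$ and $\psi$ supported in the unit balls about $0$ and $z_*$, and equal to 1 near the centres. Then $\{f,g\}=0$. Apply §7.1 at the base points $R_ne_1$, and omit the index $n$ from $R$, $\varepsilon$ and $\hbar$.

Let $x=Re_1+\hbar s$ and $x'=Re_1+\hbar s'$, with $s,s'$ bounded. For large $n$, exactly one bump contributes to $G_\phi$, and exactly one to $G_\psi$. Each kernel equals
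$$\varepsilon\int h(\varepsilon s-\xi)\,h(\varepsilon s'-\xi)\,e^{i(\Gamma[z,x]-\Gamma[z,x'])/\hbar}\,d\xi,$$
with $z=\varepsilon\xi$ for $G_\phi$ and $z=z_*+\varepsilon\xi$ for $G_\psi$.

The segments miss $\operatorname{supp}A_j$ for $j>n$. The terms $j<n$ contribute $o(1)$ to the phase. Indeed, in (2) they vanish near $x$ and involve only $u=O(R_{n-1}/R_n)$, so (19) applies. The segments starting near $z_*$ also miss $\operatorname{supp}A_n$. Hence $G_\psi/\varepsilon\to1$.

For $z=\varepsilon\xi$, the contribution of $A_n$ to $\Gamma[z,x]/\hbar$ is
$$\int\gamma(t)\Big(\frac{(1-u)\xi_2}{\varepsilon}+us_2\Big)^2dt,\qquad u=\frac{Rt-\varepsilon\xi_1}{R+\hbar s_1-\varepsilon\xi_1}.$$
Here $u=t+O(\varepsilon/R)$ and $\partial_{s_1}u=O(\hbar/R)$. Expand the square. The first term is independent of $s$ up to $O(1/R)$. The mixed term is $O(1/R)$, because $\int\gamma\,t(1-t)\,dt=0$. The last term is $s_2^2+o(1)$. Therefore $G_\phi/\varepsilon\to e^{i(s_2^2-s_2'^2)}$, and locally uniformly
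$$H_n/\hbar_n\to e^{-i(2s_2y_2+y_2^2)}\big(1-e^{-2iy_2y_2'}\big).$$
So (18) holds with $\lambda_n=\hbar_n$, although $\{f,g\}=0$. ∎

### 7.3 Proof of Theorem 4(b)

Increase $\beta$ and $\sigma$ slightly, so that both are positive and $\sigma+2\beta<1$ still holds. It suffices to construct a compactly supported $v\in C^\sigma$, since such a function lies in $H^{\sigma'}$ for every $\sigma'<\sigma$.

Put $\vartheta(w)=w_2/w_1$. Let $\chi,\chi_1\ge0$ be nonzero smooth functions supported in small balls about $e_1$ and $e_1/3$, respectively. Let $v_0\in C_c^\infty$ be real and equal to 1 on $\operatorname{supp}\chi$. With $\varepsilon_{n+1}=e^{-1/\varepsilon_n}$ and $\hbar_n=\varepsilon_n^2$, set
$$v=v_0+\sum_n\varepsilon_n^\sigma\,\chi\cos(\vartheta/\varepsilon_n),\qquad A=\sum_n\hbar_n^{1+\beta}\chi_1(-x/\varepsilon_n)\cos\big(\vartheta(x)/\varepsilon_n\big)\,dx_1 .$$
Take $\varepsilon_1$ so small that $v>0$ on $\operatorname{supp}\chi$. The derivatives of order $j$ of the $n$th terms are $O(\varepsilon_n^{\sigma-j})$ and $O(\hbar_n^{1+\beta-j})$, respectively. By lacunarity, $v\in C^\sigma$ and $B=dA\in C^\beta$. Both have compact support.

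Apply §7.1 at the base point 0, with $\phi=\psi$ equal to 1 near 0. Write $\varepsilon=\varepsilon_n$. For bounded $s,s'$ and large $n$, the common kernel is
$$G(s,s')=\int v(w+\varepsilon s)\,v(w+\varepsilon s')\,e^{i(\varphi(w,s)-\varphi(w,s'))}dw,\qquad\varphi(w,s)=\frac{\Gamma[-\varepsilon w,\hbar s]}{\hbar}.$$
The earlier terms of $A$ miss these segments, and the later terms contribute $O(\varepsilon^\infty)$. Put $\ell_ws=\nabla\vartheta(w)\cdot s$ and $r=(1-t)/t$. Parametrize the segment by $-t\varepsilon w+(1-t)\hbar s$. On the relevant support, $t$ and $w_1$ stay away from 0. Since $\vartheta$ is homogeneous of degree 0, Taylor's formula gives
$$\varphi(w,s)=\varepsilon^{1+2\beta}\Big[w_1\int_0^1\chi_1(tw)\cos\big(\vartheta(w)/\varepsilon-r\ell_ws\big)\,dt+O(\varepsilon)\Big].$$
Let $v_{<n}$ be the part of $v$ preceding the $n$th term. It tends uniformly to $v$ and has Lipschitz constant $O(\log(1/\varepsilon))$. Thus
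$$v(w+\varepsilon s)=v_{<n}(w)+\varepsilon^\sigma\chi(w)\cos\big(\vartheta(w)/\varepsilon+\ell_ws\big)+o(\varepsilon^\sigma).$$

Put $\lambda_n=\varepsilon^{1+2\beta+\sigma}$, so that $\hbar_n=o(\lambda_n)$. Expand the exponential in $G$ to first order; the error is $O(\hbar_n)$. In the products of cosines, the terms oscillating with phase $2\vartheta/\varepsilon$ have vanishing integrals in the limit. This follows from the Riemann–Lebesgue lemma, since $\partial_2\vartheta\neq0$. We obtain, locally uniformly,
$$G(s,s')=G_0(s'-s)+i\big(\Theta(s)-\Theta(s')\big)+i\lambda_nE(s,s')+o(\lambda_n).\tag{20}$$
The terms are
$$G_0(y)=\|v\|^2-\tfrac12\|\Delta_{\varepsilon y}v\|^2=\|v\|^2+O(\varepsilon^{2\sigma}),\qquad\Theta(s)=\int v_{<n}^2\,\varphi(w,s)\,dw=O(\varepsilon^{1+2\beta}),$$
$$E(s,s')=\tfrac12\iint v(w)\chi(w)\,w_1\,\chi_1(tw)\,k_r(\ell_ws,\ell_ws')\,dt\,dw,$$
where
$$k_r(a,b)=\cos((1+r)a)-\cos((1+r)b)+\cos(ra+b)-\cos(a+rb).$$

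Insert (20) into $H_n$. The products of two factors $G_0$ cancel exactly. The terms linear in $\Theta$ telescope, up to an error $O(\varepsilon^{1+2\beta+2\sigma})=o(\lambda_n)$. The quadratic terms are $O(\hbar_n)$. Hence
$$H_n/\lambda_n\to i\|v\|^2\big[E(s,s+y)+E(s+y,s+y+y')-E(s,s+y')-E(s+y',s+y+y')\big].$$

The weight in $E$ is nonnegative and nonzero. It is concentrated near $(w,t)=(e_1,\frac13)$, where $\ell_ws=s_2$ and $r=2$. Take $s=0$, $y=\frac\pi2e_2$ and $y'=\pi e_2$. The corresponding combination of the $k_2$ is
$$k_2(0,\tfrac\pi2)+k_2(\tfrac\pi2,\tfrac{3\pi}2)-k_2(0,\pi)-k_2(\pi,\tfrac{3\pi}2)=4 .$$
So the limit is nonzero, provided the supports of $\chi$ and $\chi_1$ were chosen small enough. By (18),
$$\hbar_n^{-1}\|[T_{\hbar_n}(f),T_{\hbar_n}(g)]\|\to\infty .$$
Since $T(\{f,g\})$ stays bounded, (D) fails. ∎
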